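\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\renewcommand{\d}{{\mathrm d}}
\newcommand\Res{\operatorname*{Res}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}

\begin{document}

\title{Hankel determinants and irrational Mahler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the logarithmic Mahler measure of $X+1/X+Y+1/Y+1/n$ is irrational for every integer $n\ge8$. In fact this measure, the number $1$, and the two associated complete elliptic integrals divided by $\pi$ are linearly independent over $\Q$. The same holds with $1/n$ replaced by $a/n$ when $n\ge8a^7$. The proof uses Hankel determinants built from the tails of a hypergeometric series.
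\end{abstract}

\maketitle

\section{Introduction}

For a real parameter $\alpha$, let
$$
m(\alpha):=\iint_{[0,1]^2}\log|\alpha+2\cos2\pi x+2\cos2\pi y|\,\d x\,\d y
$$
be the Mahler measure of $\alpha+X+1/X+Y+1/Y$. If $\alpha\ne0,\pm4$, this polynomial defines a curve of genus one, and $m(\alpha)$ is a regulator of the symbol $\{X,Y\}$. Deninger \cite{De} and Boyd \cite{Bo} predicted that it is an $L$-value when $\alpha$ is an integer, and Rogers and Zudilin \cite{RZ1,RZ2} proved that
\begin{equation}
m(1)=\frac{15}{4\pi^2}L(E_{15},2),\qquad m(2)=\frac6{\pi^2}L(E_{24},2),
\label{Lvalues}
\end{equation}
where $E_{15}$ and $E_{24}$ are elliptic curves of conductors $15$ and $24$.

One expects $m(\alpha)$ to be irrational for every rational $\alpha\ne0$. The aim of this article is to prove this for $\alpha=1/n$ with $n\ge8$. We do not reach $n\le7$, so the irrationality of the numbers \eqref{Lvalues} is not established here.

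Put $c_k:=(\frac12)_k^2/k!^2=16^{-k}\binom{2k}k^2$, and define
\begin{gather*}
G(z):=\sum_{k=0}^\infty\frac{c_kz^k}{2k+1}
={}_3F_2\biggl(\begin{matrix}\frac12,\,\frac12,\,\frac12\\1,\,\frac32\end{matrix}\biggm|z\biggr),\\
K(z):=\frac\pi2\sum_{k=0}^\infty c_kz^k,\qquad
E(z):=\frac\pi2(1-z)\sum_{k=0}^\infty(2k+1)c_kz^k.
\end{gather*}
The last two functions are the complete elliptic integrals of modulus $\sqrt z$. A formula of Kurokawa and Ochiai \cite{KO} (see also \cite[Section~1]{RZ1}) states that
\begin{equation}
m(\alpha)=\frac\alpha4\,G\biggl(\frac{\alpha^2}{16}\biggr)\qquad\text{for }0\le\alpha\le4.
\label{KO}
\end{equation}

\begin{theorem}
\label{main}
Let $d_1,d_2$ be positive integers with $d_1\ge64d_2^7$, and let $z=d_2/(16d_1)$. Then the numbers
$$
1,\qquad G(z),\qquad \frac{K(z)}\pi,\qquad\frac{E(z)}\pi
$$
are linearly independent over $\Q$.
\end{theorem}

Taking $d_1=n^2$ and $d_2=a^2$, and using \eqref{KO}, we obtain the following.

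\begin{corollary}
If $a$ and $n$ are positive integers with $n\ge8a^7$, then $m(a/n)$ is irrational. In particular, $m(1/n)$ is irrational for all $n\ge8$.
\end{corollary}

For fixed $a$ and sufficiently large $n$, such statements follow from the theory of $G$-functions \cite{Ga,CC}. The content of the theorem is therefore its range. Criteria for hypergeometric values based on explicit Pad\'e approximants are given in \cite{DHK}. Koutschan and Zudilin \cite{KZ} construct approximations for the function $G$ itself, but their linear forms involve $G$ and two elliptic integrals without a constant term. We know of no earlier result that gives the irrationality of $m(1/n)$ for $n$ this small.

Our method replaces linear forms by determinants of growing size. A linear relation between the four numbers makes all tails of a certain hypergeometric series rational. These tails, together with their asymptotic expansion, define a rational linear functional on polynomials. The functional can be written as a sum of residues in two ways. The residues on the negative axis show that its Hankel determinant is small, while those on the positive axis control the prime factorization of the determinant.

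Pad\'e approximation of the tails of a series was used by Pr\'evost \cite{Pr}, and Hankel determinants were proposed as a tool for irrationality proofs by Zudilin \cite{Zu}. The use of a large Hankel determinant whose weight has poles at the indices of the rational tails is due to Fauzan \cite{Fa}, who applied it to $\zeta(5)$; see also Lai \cite{La}. We adapt this scheme to a series whose terms contain a quotient of gamma functions. No positivity is available in our case. We prove non-vanishing by the classical device of tying the parameters to a prime.

We end the introduction by fixing the notation. Chudnovsky proved that $K(z)/\pi$ and $E(z)/\pi$ are algebraically independent for every algebraic $z\in(0,1)$ \cite[Chapter~7]{Ch}. If Theorem~\ref{main} fails, there are consequently integers $A,B,C,r$ with $A\ne0$ such that
\begin{equation}
\sum_{k=0}^\infty c_kw(k)z^k=r,\qquad\text{where}\quad w(t):=\frac A{2t+1}+B+Ct.
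\label{hyp}
\end{equation}
We assume \eqref{hyp} throughout, and implied constants may depend on $A,B,C,r$ and $z$. The letter $q$ denotes a prime tending to infinity, and
\begin{equation}
s:=2q,\qquad N:=\frac{5q+1}2=\frac{5s}4+\frac12,\qquad D(t):=\prod_{i=0}^{N-1}(t-i).
\label{param}
\end{equation}
Finally, $b=16d$ is an indeterminate. It will be specialized to $b=1/z$, that is, to $d=d_1/d_2$.

\section{The determinant}

Define rational functions $\rho_l(t)$ for $l\in\Z$ by $\rho_0=1$ and $\rho_{l+1}/\rho_l=(t+l+\frac12)/(t+l+1)$. For $l\ge0$ this gives
$$
\rho_l(t)=\frac{(t+\frac12)_l}{(t+1)_l},\qquad
\rho_{-l}(t)=\prod_{j=0}^{l-1}\frac{t-j}{t-j-\frac12}.
$$
Set $g_l(t):=\rho_l(t)^2w(t+l)$. At an integer $i\ge0$ we have
\begin{equation}
g_l(i)=\begin{cases}c_{i+l}\,w(i+l)/c_i&\text{if $i+l\ge0$},\\0&\text{if $i+l<0$}.\end{cases}
\label{gli}
\end{equation}

\begin{lemma}
\label{infty}
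The expansion of $g_l$ at $t=\infty$ has the form $\sum_{k\ge0}Q_k(l)t^{1-k}$, where $Q_k$ is a polynomial of degree at most $k$ with $Q_k(\Z)\subset\Z[\frac12]$. The series
$$
\eta_k(b):=\sum_{l=0}^\infty Q_k(l)b^{-l},\qquad|b|>1,
$$
represents an element of $(b-1)^{-k-1}\Z[\frac12][b]$ which is bounded at $b=\infty$. Its Taylor series at $b=0$ is $-\sum_{l\ge1}Q_k(-l)b^l$.
\end{lemma}

\begin{proof}
For $k\ge1$, the coefficient of $t^{-k}$ in $\log(\rho_{l+1}/\rho_l)$ is a polynomial in $l$ of degree $k-1$. Hence the coefficient of $t^{-k}$ in $\log\rho_l$ is a polynomial in $l\in\Z$ of degree $k$. The series $\sum P_k(l)t^{-k}$ with $\deg P_k\le k$ form a ring. This ring contains $\rho_l$, by exponentiation, and it contains $t^{-1}w(t+l)$. This proves the claim about degrees. The values $Q_k(l)$ lie in $\Z[\frac12]$, because $g_l$ is the quotient of a polynomial over $\Z[\frac12]$ by a monic one.

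It follows that $Q_k(l)$ is a $\Z[\frac12]$-linear combination of the $\binom lj$ with $j\le k$. It remains to note that $b/(b-1)^{j+1}$ equals $\sum_{l\ge0}\binom ljb^{-l}$ for $|b|>1$, and $-\sum_{l\ge1}\binom{-l}jb^l$ for $|b|<1$.
\end{proof}

For $i\ge0$ introduce the polynomials
\begin{equation}
h_i(b):=\frac{b^i}{c_i}\biggl(r-\sum_{k=0}^{i-1}c_kw(k)b^{-k}\biggr)
=\frac{rb^i}{c_i}-\sum_{l\ge1}g_{-l}(i)b^l.
\label{hi}
\end{equation}
Let $[t^{-1}]$ denote the coefficient of $t^{-1}$ in an expansion at $t=\infty$. We define a $\Q$-linear map $\Lambda\colon\Q[t]\to\Q(b)$ by
\begin{equation}
\Lambda(U):=[t^{-1}]\biggl(\frac{U(t)}{D(t)}\sum_{k\ge0}\eta_k(b)t^{1-k}\biggr)
-\sum_{i=0}^{N-1}\frac{U(i)}{D'(i)}\,h_i(b),
\label{Lambda}
\end{equation}
and we put
$$
\Delta(b):=\det\bigl(\Lambda(t^{\mu+\nu})\bigr)_{0\le\mu,\nu<s}\in\Q(b).
$$

\begin{lemma}
\label{residues}
The Taylor series of $\Lambda(U)$ at $b=0$ is
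\begin{equation}
\Lambda(U)=-r\sum_{i=0}^{N-1}\frac{U(i)\,b^i}{c_iD'(i)}
-\sum_{l=1}^\infty b^l\sum_{j=0}^{l-1}\Res_{t=j+1/2}\frac{Ug_{-l}}D.
\label{right}
\end{equation}
At $b=1/z$ we have
\begin{equation}
\Lambda(U)=\sum_{l=0}^\infty z^l\sum_{x>0}\Res_{t=-x}\frac{Ug_l}D.
\label{left}
\end{equation}
\end{lemma}

\begin{proof}
For a rational function, $[t^{-1}]$ is the sum of all finite residues. Therefore, for every $l\in\Z$, the quantity
$$
[t^{-1}]\frac{Ug_l}D-\sum_{i=0}^{N-1}\frac{U(i)}{D'(i)}\,g_l(i)
$$
is the sum of the residues of $Ug_l/D$ at the poles of $g_l$. Formula \eqref{right} now follows from \eqref{hi} and Lemma~\ref{infty}. By \eqref{hyp} and \eqref{gli} we have $h_i(1/z)=\sum_{l\ge0}g_l(i)z^l$, and this gives \eqref{left}.
\end{proof}

Formula \eqref{left} is the only place where the equality in \eqref{hyp} is used. The next result explains the choice \eqref{param}.

\begin{proposition}
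\label{nonzero}
For all sufficiently large primes $q$, we have $\Delta(1/z)\ne0$.
\end{proposition}

\begin{proof}
Specialize $b=1/z$, and let $v$ be the $q$-adic valuation on $\Q$. Take $q>5$ so large that $A$, $z$, $1-z$ and $1+z/12$ are $q$-adic units. Call an integer \emph{low} if its least non-negative residue modulo $q$ is less than $q/2$, and \emph{high} otherwise. The set $\{0,\dots,N-1\}$ meets each low residue class three times and each high class twice. For $0\le i<N$ we thus have
$$
\bigl(v(c_i),\,v(D'(i))\bigr)=\begin{cases}(0,2)&\text{if $i$ is low},\\(2,1)&\text{if $i$ is high}.\end{cases}
$$
The set $J:=\{i:q/2<i<N\}$ has $s=2q$ elements, two in each class.

The only $k$ with $0\le k<N-1$ and $q\mid2k+1$ are $k_0=(q-1)/2$ and $k_0+q$. The theorems of Lucas and Fermat give $c_{k_0+q}z^{k_0+q}\equiv c_{k_0}z^{k_0}\cdot z/4\pmod q$. For $i\in J$ it follows that
$$
q\sum_{k=0}^{i-1}c_kw(k)z^k\equiv Ac_{k_0}z^{k_0}\quad\text{or}\quad Ac_{k_0}z^{k_0}\Bigl(1+\frac z{12}\Bigr)\pmod q,
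$$
and both expressions are units. Hence $v(h_i)=-1$ for low $i\in J$, and $v(h_i)=-3$ for high $i\in J$. For $i<q/2$ we have $v(h_i)\ge0$.

The polynomials $V_i:=\prod_{j\in J\setminus\{i\}}(t-j)$, $i\in J$, form a basis of the space of polynomials of degree less than $s$. Consider the terms of \eqref{Lambda} for $U=V_iV_{i'}$. The first term is $q$-integral by Lemma~\ref{infty}. So is the contribution of each point $j<q/2$, because $q$ divides both $V_i(j)$ and $V_{i'}(j)$. The points of $J$ contribute only when $i=i'$, and their contribution is then $-V_i(i)^2h_i/D'(i)$. Since $v(V_i(i))=1$, this has valuation $-1$ for low $i$ and $-2$ for high $i$.

Thus the matrix $(\Lambda(V_iV_{i'}))$ has diagonal entries of negative valuation, and all its other entries are $q$-integral. Such a matrix is non-singular.
\end{proof}

\section{The analytic estimate}

\begin{proposition}
\label{upper}
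As $q\to\infty$,
$$
\log|\Delta(1/z)|\le-\frac{s^2}4\log s-\bigl(\kappa_1+\log(z^{-1/6}-z^{1/6})\bigr)s^2+o(s^2),
$$
where
$$
\kappa_1:=-\frac38+\frac76\log3+\frac{361}{96}\log\frac{19}{12}-\frac{75}{32}\log\frac54=2.11175\ldots.
$$
\end{proposition}

\begin{proof}
For $l\ge0$ the zeros and poles of $\rho_l$ interlace. Hence $\rho_l=1-\sum_{j=1}^la_j/(t+j)$ with $a_j>0$ and $\sum a_j=l/2$. The function $g_l$ has poles of order at most two at $-1,\dots,-l$ and a simple pole at $-l-\frac12$. By the partial fraction expansion, the coefficients of its principal parts are bounded by a fixed polynomial in $l$. We may therefore rearrange \eqref{left}. With $f=U/D$ we obtain
$$
\Lambda(U)=\sum_{j\ge1}\bigl(A_jf'(-j)+B_jf(-j)\bigr)+\sum_{j\ge0}C_jf(-j-\tfrac12),
$$
where $A_j,B_j,C_j\ll(j+1)^{O(1)}z^j$.

Let $X_0,X_1,X_2,\dots$ be the functionals which send $U$ to
$$
U(-\tfrac12),\quad U(-1),\quad U'(-1),\quad U(-\tfrac32),\quad U(-2),\quad U'(-2),\quad\dots,
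$$
and let $-x_\tau$ be the point at which $X_\tau$ is taken. Then $\frac13\le x_\tau-\tau/3\le\frac23$. Fix $\theta$ with $z^{1/3}<\theta<1$. Since $|D'(-j)/D(-j)|\le N$, the Cauchy--Schwarz inequality gives
$$
|\Lambda(UV)|\le\|U\|\,\|V\|,\qquad
\|U\|^2:=MN\sum_{\tau\ge0}\frac{\theta^\tau X_\tau(U)^2}{|D(-x_\tau)|},
$$
for all real polynomials $U,V$. Here the constant $M$ does not depend on $q$. In an orthonormal basis for this norm, the form $\Lambda(UV)$ has operator norm at most $1$. Consequently $|\Delta(1/z)|$ is at most the Gram determinant of $1,t,\dots,t^{s-1}$, and the Cauchy--Binet formula yields
\begin{equation}
|\Delta(1/z)|\le(MN)^s\sum_{0\le\tau_1<\dots<\tau_s}\det\bigl(X_{\tau_k}(t^\mu)\bigr)^2\prod_{k=1}^s\frac{\theta^{\tau_k}}{|D(-x_{\tau_k})|}.
\label{CB}
\end{equation}

The determinant in \eqref{CB} is a Vandermonde determinant which has been differentiated once in some of its variables. By Cauchy's inequality on a polydisc of radius $1$, its absolute value is at most
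$$
\prod_{j<k}\Bigl(\frac{\tau_k-\tau_j}3+3\Bigr)
\le\prod_{j<k}\frac{\tau_k-\tau_j}3\Bigl(1+\frac9{k-j}\Bigr)
=3^{-s^2/2}e^{O(s\log s)}\prod_{j<k}(\tau_k-\tau_j).
$$
Next, $|D(-x)|=\Gamma(N+x)/\Gamma(x)$ increases for $x>0$, and $x_{\tau_k}\ge k/3$. Finally, the norms of the Meixner polynomials \cite[Section~9.10]{KLS} give
$$
\sum_{0\le\tau_1<\dots<\tau_s}\theta^{\tau_1+\dots+\tau_s}\prod_{j<k}(\tau_k-\tau_j)^2
=\prod_{k=0}^{s-1}\frac{k!^2\theta^k}{(1-\theta)^{2k+1}}.
$$
Substituting these three facts into \eqref{CB}, we find that
$$
|\Delta(1/z)|\le e^{O(s\log s)}\bigl(3(\theta^{-1/2}-\theta^{1/2})\bigr)^{-s^2}
\prod_{k=0}^{s-1}k!^2\prod_{k=1}^s\frac{\Gamma(k/3)}{\Gamma(N+k/3)}.
$$
Put $\lambda(x)=x\log x-x$. By Stirling's formula, the logarithms of the last two products are
$$
s^2\Bigl(\log s-\frac32\Bigr)\qquad\text{and}\qquad
-s^2\biggl(\frac54\log s+3\int_0^{1/3}\bigl(\lambda(x+\tfrac54)-\lambda(x)\bigr)\,\d x\biggr),
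$$
up to $O(s\log s)$. Moreover,
$$
3\int_0^{1/3}\bigl(\lambda(x+\tfrac54)-\lambda(x)\bigr)\,\d x
=\frac{361}{96}\log\frac{19}{12}-\frac{75}{32}\log\frac54+\frac16\log3-\frac{15}8.
$$
Since $\theta$ can be taken arbitrarily close to $z^{1/3}$, the proposition follows.
\end{proof}

\section{The arithmetic estimates}

In this section $b=16d$ is an indeterminate. Every estimate rests on the same observation. Let $v$ be a valuation on $\Q(b)$, and let $U_\mu\in\Q[t]$ be monic of degree $\mu$ for $0\le\mu<s$. Then $\Delta=\det(\Lambda(U_\mu U_\nu))$, so that
\begin{equation}
v\bigl(\Lambda(U_\mu U_\nu)\bigr)\ge\frac{\omega_\mu+\omega_\nu}2\ \text{ for all $\mu,\nu$}
\quad\Longrightarrow\quad v(\Delta)\ge\sum_{\mu=0}^{s-1}\omega_\mu.
\label{principle}
\end{equation}

\subsection{Zeros and poles}

\begin{lemma}
\label{orders}
The only possible finite pole of $\Delta$ is at $b=1$. Furthermore,
$$
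\ord_{b=0}\Delta\ge\frac{s^2}8-O(s),\qquad
\ord_{b=1}\Delta\ge-\frac{9s^2}{64}-O(s),\qquad
\ord_{b=\infty}\Delta\ge-\frac{3s^2}4-O(s).
$$
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{Lambda}.

At $b=0$, let $U_\mu$ be a multiple of $\prod_{j=0}^{L-1}(t-j)(t-j-\frac12)^3$, where $L=\lfloor\mu/4\rfloor$. The poles of $g_{-l}$ have order at most three. If $U_\mu\mid U$, the terms of \eqref{right} with $i<L$ or $l\le L$ therefore vanish. We can take $\omega_\mu=\lfloor\mu/4\rfloor$.

At $b=1$, take $U_\mu=t^\mu$. Only the $\eta_k$ with $k\le\mu+\nu-N+2$ occur in $\Lambda(t^{\mu+\nu})$, so this entry has a pole of order at most $\max(0,\mu+\nu-N+3)$. We can take $\omega_\mu=-\max(0,2\mu-N+3)$, and these numbers sum to $-(s-N/2)^2+O(s)$.

At $b=\infty$, take $U_\mu=\prod_{i=N-\mu}^{N-1}(t-i)$. Since $\deg h_i\le i$ and the $\eta_k$ are bounded, we can take $\omega_\mu=-(N-1-\mu)$.
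\end{proof}

For a prime $p$, let $v_p$ be the Gauss valuation on $\Q(d)$. On a polynomial in $d$ it is the least $p$-adic valuation of a coefficient. For odd $p$ it does not matter whether we use $b$ or $d$ as the variable.

If $\deg U\le2s-2$, then $(1-b)^{2s}\Lambda(U)$ is a polynomial of degree less than $4s$. Since $1-b\in\Z[d]$, a lower bound for the valuations of the Taylor coefficients of $\Lambda(U)$ up to $d^{4s}$ is also a lower bound for $v_p(\Lambda(U))$. Whenever we use \eqref{right} below, we may therefore assume that $l\le4s$.

\subsection{The prime 2}

\begin{lemma}
\label{two}
We have $v_2(\Delta)\ge\frac{119}{128}s^2-O(s\log s)$.
\end{lemma}

\begin{proof}
Let $\deg U\le2s-2$. Since $16^i/c_i=2^{8i}\binom{2i}i^{-2}$ and $v_2(D'(i))\le N$, the $i$th term of the first sum in \eqref{right} has valuation at least
\begin{equation}
v_2(U(i))+8i-N-O(\log s).
\label{two-a}
\end{equation}

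For the second sum, write
$$
4^l\rho_{-l}(t)=4^l+\sum_{j=0}^{l-1}\frac{a_j}{t-j-\frac12},\qquad
a_j=\pm\frac{2^l\prod_{i=0}^{l-1}(2j+1-2i)}{j!\,(l-1-j)!}\in\Z_2.
$$
Put $t=j+\frac12+x$. The formula shows that the Laurent coefficients of $16^lg_{-l}$ at $x^{-3},x^{-2},x^{-1}$ have valuation at least $-O(\log s)$. Also $1/D\in2^N\Z_2[[x]]$. Let $\kappa$ be the minimum of $v_2(U)$ on $\frac12+\Z$. Then $2^{-\kappa}U(\frac12+y)$ is a $\Z_2$-linear combination of the $\binom yk$ with $k<2s$. Hence $U$, $U'$ and $U''$ have valuation at least $\kappa-O(\log s)$ on $\frac12+\Z$. Every term of the second sum thus has valuation at least
\begin{equation}
\kappa+N-O(\log s).
\label{two-b}
\end{equation}

Now choose
$$
U_\mu=\prod_{i=0}^{a-1}(t-i)\prod_{j=0}^{\mu-a-1}(t-j-\tfrac12),\qquad
a=a(\mu):=\min\biggl(\mu,\biggl\lfloor\frac{2\mu+N}8\biggr\rfloor\biggr).
$$
Up to $O(\log s)$, the valuation of $U_\mu$ is at least $2a-\mu$ on $\Z$, and at least $\mu-2a$ on $\frac12+\Z$. If $i\ge0$ and $U_\mu(i)U_\nu(i)\ne0$, then $8i\ge4a(\mu)+4a(\nu)$. By \eqref{two-a} and \eqref{two-b}, we can apply \eqref{principle} with
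$$
\omega_\mu=\min(12a-2\mu-N,\ 2\mu-4a+N)-O(\log s).
$$
Up to $O(\log s)$, this equals $10\mu-N$ for $\mu\le N/6$, and $\mu+N/2$ for $\mu\ge N/6$. The sum over $\mu$ is
$$
\frac{s^2}2+\frac{sN}2-\frac{N^2}8+O(s\log s)=\frac{119}{128}s^2+O(s\log s).\qedhere
$$
\end{proof}

\subsection{The odd primes}

\begin{lemma}
\label{small}
For every odd prime $p\le\sqrt{8s}$,
$$
v_p(\Delta)\ge\frac{s(s-N)}{p-1}-O(s\log s).
$$
\end{lemma}

\begin{proof}
Suppose that $x\in\frac12\Z$ and that $x$ and $k$ are $O(s)$. By counting multiples of the powers of $p$, we see that the product of the non-zero numbers among $x,x-1,\dots,x-k+1$ has valuation $k/(p-1)+O(\log s)$.

Take $U_\mu=t(t-1)\cdots(t-\mu+1)$. At $t=j+\frac12$, the leading Laurent coefficient of $U_\mu U_\nu\rho_{-l}^2/D$ then has valuation $(\mu+\nu-N)/(p-1)+O(\log s)$. All non-zero differences of zeros and poles have valuation $O(\log s)$. Passing to the next two coefficients, and multiplying by $w(t-l)$, therefore loses only $O(\log s)$. The same lower bound holds for the first sum in \eqref{right}, because $v_p(c_i)=O(\log s)$. We can take $\omega_\mu=(2\mu-N)/(p-1)-O(\log s)$.
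\end{proof}

From now on let $p>\sqrt{8s}$. Two distinct points of $\frac12\Z\cap[0,4s]$ are then never congruent modulo $p^2$. For $0\le c<p$, put
$$
n_c:=\#\{0\le i<N:i\equiv c\ (\mathrm{mod}\ p)\},\qquad
e_c:=\begin{cases}1&\text{if $c<p/2$},\\3&\text{if $c>p/2$}.\end{cases}
$$
If $0\le i<N$ and $i\equiv c\pmod p$, then
\begin{equation}
v_p(D'(i))=n_c-1,\qquad v_p(c_i)=e_c-1.
\label{local}
\end{equation}
For a monic polynomial $U$ with integer roots, let $k_c(U)$ be the number of its roots congruent to $c$, counted with multiplicity. In the next two proofs the roots of $U_\mu$ are chosen greedily, as in Bhargava's $p$-orderings \cite{Bh}.

\begin{lemma}
\label{medium}
For every prime $p>\sqrt{8s}$,
$$
v_p(\Delta)\ge\frac{s(s-N)}p-2s-\frac p4.
$$
\end{lemma}

\begin{proof}
Let $U$ be monic, with integer roots and of degree at most $2s-2$. We claim that
\begin{equation}
v_p(\Lambda(U))\ge\min_c\bigl(k_c(U)+1-n_c-e_c\bigr).
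\label{classbound}
\end{equation}
For the first sum in \eqref{right} this follows from \eqref{local}.

For the second sum, we count the zeros minus the poles of $\rho_{-l}$ in the class $c$. The zeros correspond to the $j\in[0,l)$ with $j\equiv c$, and the poles to those with $j\equiv c+(p-1)/2$. The count is always at least $-1$. It is at least $0$ when $c<p/2$, since then $c\le c+(p-1)/2<p$. Also, $w(t-l)$ is a $p$-integral polynomial divided by $t-l+\frac12$.

Now let $t_0$ be a pole of $g_{-l}$ in the class $c$, and substitute $t=t_0+px$. A linear factor of a denominator becomes $px$, or $p$ times a unit of $\Z_p[[x]]$, if its root lies in the class $c$. Otherwise it becomes a unit. A linear factor of a numerator with root in the class $c$ becomes divisible by $p$. Hence
$$
\frac{Ug_{-l}}D\in p^{k_c(U)-n_c-e_c}\,x^{-3}\Z_p[[x]].
$$
Since $\d t=p\,\d x$, this proves \eqref{classbound}.

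Put $y_c=n_c+e_c$ and $U_0=1$. Given $U_\mu$, let $\omega_\mu$ be the minimum of $2k_c(U_\mu)+1-y_c$ over $c$, and set $U_{\mu+1}=(t-c)U_\mu$ for a class $c$ which attains it. By \eqref{classbound} and \eqref{principle}, with $k_c=k_c(U_s)$,
$$
v_p(\Delta)\ge\sum_ck_c(k_c-y_c)=\sum_c\Bigl(k_c-\frac{y_c}2\Bigr)^2-\frac14\sum_cy_c^2.
$$
We have $\sum k_c=s$ and $Y:=\sum y_c=N+2p-1$. The Cauchy--Schwarz inequality gives
$$
v_p(\Delta)\ge\frac{s(s-Y)}p-\frac14\sum_c\Bigl(y_c-\frac Yp\Bigr)^2.
$$
The sequence $n_c$ is non-increasing and drops by at most $1$ in total, while $e_c$ is non-decreasing and rises by $2$. The $y_c$ therefore lie in an interval of length $2$, and the last sum is at most $p$.
\end{proof}

For the largest primes, the definition \eqref{Lambda} gives a better bound.

\begin{lemma}
\label{large}
We have $v_p(\Delta)\ge0$ for $p>2N$, and
$$
-v_p(\Delta)\le O(1)+\begin{cases}
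3N-2p&\text{if $N/2<p\le2N/3$},\\
2N-p/2&\text{if $2N/3<p\le N$},\\
3N-3p/2&\text{if $N<p\le2N$}.
\end{cases}
$$
\end{lemma}

\begin{proof}
Write $c=c(i)$ for the class of $i$. Put $\varepsilon_i=0$ for $i<p/2$ and $\varepsilon_i=e_c$ for $i>p/2$. By \eqref{hi} and \eqref{local}, $v_p(h_i)\ge-\varepsilon_i$. By Lemma~\ref{infty}, the first term of \eqref{Lambda} has non-negative valuation when $U\in\Z[t]$. Thus, for monic $U$ with integer roots,
$$
v_p(\Lambda(U))\ge\min\Bigl(0,\ \min_{0\le i<N,\ U(i)\ne0}\bigl(k_c(U)+1-n_c-\varepsilon_i\bigr)\Bigr).
$$
Start from $U_0=1$. Among the $i\in[0,N)$ with $U_\mu(i)\ne0$, choose one which minimizes $2k_c(U_\mu)+1-n_c-\varepsilon_i$. Let $\omega_\mu$ be the smaller of this minimum and $0$, and set $U_{\mu+1}=(t-i)U_\mu$. Then \eqref{principle} applies.

Since $p>N/2$, we have $n_c\le2$. A class $c<p/2$ contributes nothing to $\sum\omega_\mu$ if $n_c\le1$, and at least $-2$ if $n_c=2$. A class $c>p/2$ contributes at least $-3$ if $n_c=1$, and at least $-4-2$ if $n_c=2$. Hence
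$$
-v_p(\Delta)\le3\,\#\{0\le i<N:c(i)>p/2\}+2\,\#\{p\le i<N:c(i)<p/2\}.
$$
Counting these integers in each range of $p$ gives the lemma.
\end{proof}

\begin{proposition}
\label{content}
As $q\to\infty$,
$$
\sum_pv_p(\Delta)\log p\ge-\frac{s^2}4\log s-\kappa_2s^2+o(s^2),
$$
where, with $\gamma$ denoting Euler's constant,
$$
\kappa_2:=\frac{3875}{1536}+\frac54+\frac14\Bigl(\log\frac5{16}-\gamma\Bigr)-\frac{119}{128}\log2=2.69328\ldots.
$$
\end{proposition}

\begin{proof}
By the prime number theorem and Lemma~\ref{large}, the primes $p>N/2$ contribute at least
$$
-\Bigl(\frac{11}{36}+\frac{19}{36}+\frac34\Bigr)N^2+o(s^2)=-\frac{19}{12}N^2+o(s^2).
$$
For $3\le p\le N/2$ we use Lemmas~\ref{small} and~\ref{medium}. The error terms of Lemma~\ref{small} add up to $O(s^{3/2}\log s)$, and replacing $1/p$ by $1/(p-1)$ in Lemma~\ref{medium} changes the total by $o(s^2)$. Since $\sum_{p\le x}(\log p)/(p-1)=\log x-\gamma+o(1)$, these primes contribute at least
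$$
s(s-N)\Bigl(\log\frac N2-\gamma-\log2\Bigr)-sN-\frac{N^2}{32}+o(s^2).
$$
It remains to add the contribution of Lemma~\ref{two} and to substitute $N=5s/4+O(1)$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
By Lemma~\ref{orders}, we can write
$$
\Delta=d^{\beta}(1-16d)^{-\delta}P(d),
$$
where $\beta=s^2/8+O(s)$ and $\delta=9s^2/64+O(s)$ are integers, and $P\in\Q[d]$ satisfies
$$
\deg P\le\Bigl(\frac34-\frac18+\frac9{64}\Bigr)s^2+O(s)=\frac{49}{64}s^2+O(s).
$$
We have $v_p(P)=v_p(\Delta)$ for every $p$. Hence $P$ is $\prod_pp^{v_p(\Delta)}$ times a polynomial with integer coefficients.

Now specialize $d=d_1/d_2$ and $b=16d=1/z$. For large $q$, Proposition~\ref{nonzero} shows that $P(d)\ne0$, so
$$
|P(d)|\ge d_2^{-\deg P}\prod_pp^{v_p(\Delta)}.
$$
Using Proposition~\ref{content} and $b-1<b$, we obtain
$$
\log|\Delta(1/z)|\ge-\frac{s^2}4\log s+\Bigl(\frac18\log\frac b{16}-\frac9{64}\log b-\frac{49}{64}\log d_2-\kappa_2\Bigr)s^2+o(s^2).
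$$
Compare this with Proposition~\ref{upper}. The terms in $s^2\log s$ cancel. Dividing by $s^2$ and letting $q\to\infty$ gives
\begin{equation}
\frac{29}{192}\log b+\log(1-b^{-1/3})-\frac{49}{64}\log d_2\le\kappa_2-\kappa_1+\frac12\log2<0.929.
\label{final}
\end{equation}
On the other hand, the hypothesis $d_1\ge64d_2^7$ means that $b\ge2^{10}d_2^6$. Since $6\cdot\frac{29}{192}>\frac{49}{64}$, the left-hand side of \eqref{final} is at least
$$
\frac{145}{96}\log2+\log(1-2^{-10/3})>0.942.
$$
This contradiction shows that \eqref{hyp} is impossible.
\end{proof}

\section{Concluding remarks}

The constant $64$ in Theorem~\ref{main} is not optimal. In Lemma~\ref{medium} we ignored the integrality of the $k_c$, and in Proposition~\ref{upper} we replaced the points $x_{\tau_k}$ by their smallest possible positions in the factors $D(-x_{\tau_k})$. One could also give the weight $1/D$ a numerator, as is done for zeta values in \cite{Fa}. The non-vanishing argument would then have to be adjusted.

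The most interesting case left open is $n=1$. By \eqref{Lvalues}, it would give the irrationality of $L(E_{15},2)/\pi^2$. There $b=16$ and the left-hand side of \eqref{final} is negative, so the present argument falls well short. We do not expect the refinements just mentioned to close that gap.

\begin{thebibliography}{99}

\bibitem{Bh}
M.~Bhargava, $P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings, \emph{J. Reine Angew. Math.} \textbf{490} (1997), 101--127.

\bibitem{Bo}
D.\,W.~Boyd, Mahler's measure and special values of $L$-functions, \emph{Experiment. Math.} \textbf{7} (1998), 37--82.

\bibitem{CC}
D.\,V.~Chudnovsky and G.\,V.~Chudnovsky, Applications of Pad\'e approximations to Diophantine inequalities in values of $G$-functions, in: \emph{Number theory} (New York, 1983--84), Lecture Notes in Math. \textbf{1135}, Springer, 1985, 9--51.

\bibitem{Ch}
G.\,V.~Chudnovsky, \emph{Contributions to the theory of transcendental numbers}, Math. Surveys Monogr. \textbf{19}, Amer. Math. Soc., 1984.

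\bibitem{DHK}
S.~David, N.~Hirata-Kohno and M.~Kawashima, Generalized hypergeometric $G$-functions take linear independent values, preprint (2022).

\bibitem{De}
C.~Deninger, Deligne periods of mixed motives, $K$-theory and the entropy of certain $\Z^n$-actions, \emph{J. Amer. Math. Soc.} \textbf{10} (1997), 259--281.

\bibitem{Fa}
A.~Fauzan, $\zeta(5)$ is irrational, preprint (2026).

\bibitem{Ga}
A.\,I.~Galochkin, Estimates from below of polynomials in the values of analytic functions of a certain class, \emph{Math. USSR Sb.} \textbf{24} (1974), 385--407.

\bibitem{KLS}
R.~Koekoek, P.\,A.~Lesky and R.\,F.~Swarttouw, \emph{Hypergeometric orthogonal polynomials and their $q$-analogues}, Springer, 2010.

\bibitem{KZ}
C.~Koutschan and W.~Zudilin, Ap\'ery limits for elliptic $L$-values, \emph{Bull. Aust. Math. Soc.} \textbf{106} (2022), 273--279.

\bibitem{KO}
N.~Kurokawa and H.~Ochiai, Mahler measures via the crystalization, \emph{Comment. Math. Univ. St. Pauli} \textbf{54} (2005), 121--137.

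\bibitem{La}
L.~Lai, The linear independence of $1$, $\zeta(3)$, and $\zeta(4)$, preprint arXiv:2610.06838 (2026).

\bibitem{Pr}
M.~Pr\'evost, A new proof of the irrationality of $\zeta(2)$ and $\zeta(3)$ using Pad\'e approximants, \emph{J. Comput. Appl. Math.} \textbf{67} (1996), 219--235.

\bibitem{RZ1}
M.~Rogers and W.~Zudilin, From $L$-series of elliptic curves to Mahler measures, \emph{Compos. Math.} \textbf{148} (2012), 385--414.

\bibitem{RZ2}
M.~Rogers and W.~Zudilin, On the Mahler measure of $1+X+1/X+Y+1/Y$, \emph{Int. Math. Res. Not.} (2014), no.~9, 2305--2326.

\bibitem{Zu}
W.~Zudilin, A determinantal approach to irrationality, \emph{Constr. Approx.} \textbf{45} (2017), 301--310.

\end{thebibliography}

\end{document}
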